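\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\gl}{\lambda}
\newcommand{\pa}{\partial}

\title[Negative contact orders and Hirota equations]
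{Relative Gromov--Witten theory of $\mathbb{P}^1$-orbifolds, negative contact orders, and Hirota quadratic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 Math. Subj. Class.} 14N35, 37K10, 17B69}

\begin{document}

\begin{abstract}
Let $\CC_{k,m}$ be the projective line with two orbifold points of orders $k$ and $m$. Milanov and Tseng found Hirota quadratic equations (HQE) for its total descendent potential. We extend their theorem to the range $1\leq k,m\leq\infty$. A point of infinite order is a relative point, at which we allow all contact orders, positive or negative, and all descendents. At such a point the vertex operators acquire a second spectral parameter and must be defined by point splitting. The HQE and the string equation determine the potential up to a constant factor.

We also obtain HQE for the one remaining orbifold curve that has a relative point and non-negative Euler characteristic. The part of the HQE that is local at a relative point is proved for every target curve.
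\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

The total descendent potential of a projective orbifold is the generating function of its Gromov--Witten invariants in all genera. For some targets it solves an explicit system of Hirota quadratic equations (HQE). Our starting point is the projective line $\CC_{k,m}$ with orbifold points of orders $k$ and $m$. T.~Milanov and H.-H.~Tseng \cite{MT} identified its quantum cohomology with a space of Laurent polynomials, and proved HQE for the potential that Givental's formula \cite{G} assigns to this space. By Teleman's theorem \cite{Te}, that is the Gromov--Witten potential. G.~Carlet and J.~van de Leur \cite{CL} showed that the equations describe the extended bigraded Toda hierarchy. Later results of the same kind include the following:
\begin{itemize}
\renewcommand{\labelitemi}{---}
\item
Kac--Wakimoto equations for all Fano orbifold lines, with the descendents of the unit as parameters \cite{MST}.
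\item
HQE in all variables for the orbifold lines $\proj^1_{k,2,2}$ \cite{CM}.
\item
HQE for the elliptic orbifold lines \cite{M2}.
\item
HQE that relate descendent potentials to reductions of the multi-component KP hierarchy \cite{KP}.
\end{itemize}
In each case the space of insertions has finite dimension.

In this paper we allow the orders to be infinite. The invariants of a root stack of large order are, after rescaling, polynomials in the order. Their constant terms are relative Gromov--Witten invariants. Small ages give the usual contact orders \cite{TY1}, and ages close to $1$ give the {\em negative contact orders} of H.~Fan, L.~Wu and F.~You \cite{FWY}. This theory has infinitely many insertions and does not satisfy the loop axiom of a cohomological field theory (see \cite{Y} for a modified axiom). Givental's formula, on which the results above rest, therefore does not apply to it.

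The closest earlier work concerns the {\em tube} $\CC_{\infty,\infty}$ and the {\em cap} $\CC_{\infty,1}$. The stationary invariants of the tube with positive contact orders satisfy the 2-Toda hierarchy \cite{OP}. A.~Urundolil Kumaran and L.~Wu \cite{KW} extended the operator formalism for these targets to negative contact orders, by a limit of $\CC_{k,m}$. Tseng obtained 2-Toda tau-functions for stationary invariants with fixed negative contact orders (see the introduction of \cite{R}). P.~Rossi \cite{R} proved that the double ramification hierarchy of the tube has a reduction to the 2-Toda hierarchy. In these results the Toda times are the primary insertions of positive contact order. In our equations every variable of the potential is a time. This includes the negative contact orders, the descendents at relative markings, and the descendents of the unit.

\subsection{Summary of results}

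By a {\em target} $\X$ we mean a smooth connected projective curve with finitely many special points, of orders $k_a\in\{1,2,\ldots,\infty\}$. If the genus is $h$, the Euler characteristic is $\chi=2-2h-\sum_a(1-1/k_a)$. We insert the unit $\one$, the class $p$ of a point, and classes supported at the special points. Odd classes are not considered.

At a point of finite order $k$, let $\phi_i$ be the unit of the twisted sector of age $i/k$, so that $(\phi_i,\phi_{k-i})=1/k$. For $-k/2<i\leq k/2$ put
\[
[i]=\phi_i\quad(i>0),\qquad [0]=p,\qquad [i]=k\phi_{k+i}\quad(i<0).
\]
At a point of infinite order there is a class $[i]$ for each $i\in\Z$, and $([i],[-i])=1$ for $i\neq0$. To define an invariant of $\X$, fix the genus, the degree and the insertions, and replace the infinite orders by large distinct primes. The result is a polynomial in these primes, and the invariant is its constant term (\cite{FWY}, Theorem 3.1; \cite{TY2}). The total descendent potential is
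\[
\D_\X=\exp\sum_{g,n,d}\frac{\ep^{2g-2}Q^d}{n!}\langle\bt(\psi),\ldots,\bt(\psi)\rangle_{g,n,d},
\quad
\bt(\psi)=\sum_{l\geq0}\Big(x_l\one+\sum_it_{i,l}[i]+\ldots\Big)\psi^l .
\]
Here $\psi$ is the cotangent class of the coarse curve, one special point has been singled out, and the dots stand for the classes $[i]$, $i\neq0$, of the other points. We write $\D_{k,m}$ if $\X=\CC_{k,m}$.

Put $x=x_0$ and let $t$ denote all the other variables, including $x_1,x_2,\ldots$. By the dimension constraint, $\D_\X$ is a formal series in $Q$ and $t$ with coefficients in $\C[x,\ep^{\pm1}]$, equal to $1$ at $Q=t=0$. The letter $\T$ will denote any series with these two properties. When we say that a series in $Q$ and $t$ belongs to some ring, we mean that the coefficient of each monomial does. The potential satisfies the string equation
\begin{equation}\label{string}
\pa_x\T=\delta\T+\frac{(\bt(0),\bt(0))}{2\ep^2}\,\T,
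\qquad
\delta=\sum_{l\geq0}\Big(x_{l+1}\frac{\pa}{\pa x_l}+\sum_it_{i,l+1}\frac{\pa}{\pa t_{i,l}}+\ldots\Big).
\end{equation}

Following \cite{M1,MT}, we use vertex operators whose coefficients are differential operators in $x$. Let $\A$ be the algebra generated by $\C[x,\ep^{\pm1}]$ and $s=\ep\pa_x$. Let $\Lambda$ be a symbol that commutes with $s$ and satisfies $\Lambda x=(x+\ep)\Lambda$. Put $e_i=0$ for $i>0$ and $e_i=1$ for $i\leq0$. To a point of order $k<\infty$ we attach the algebra $\E=\A((\Lambda^{-1}))$ and the operators
\begin{equation}\label{finite}
\begin{gathered}
\gl=\Lambda^k,\qquad
\nabla(z)=\sum_{i,l}c_{i,l}\,z^{-i}(kz^k)^{-l-e_i}\frac{\pa}{\pa t_{i,l}},\\
\xi_{i,l}=\frac{\Lambda^i(k\Lambda^k)^{l+e_i}}{c_{i,l+1}},\qquad
\zeta_l=\frac{\gl^l}{l!}\Big(s-\frac{C_l}{k}\Big),
\end{gathered}
\end{equation}
where $c_{i,l}=\prod_{j=0}^{l-1}(i+(j+e_i)k)$ and $C_l=1+1/2+\ldots+1/l$. To a point of infinite order we attach the algebra $\E=\A[\Lambda^{\pm1}]((u^{-1}))$, where $u$ is a new central variable, and the operators
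\begin{equation}\label{infinite}
\begin{gathered}
\gl=us,\qquad
\nabla(z)=\sum_{i,l}i^l\,z^{-i}u^{-l-e_i}\frac{\pa}{\pa t_{i,l}},\\
\xi_{i,l}=\frac{\Lambda^iu^{l+e_i}}{i^{l+1}}\quad(i\neq0),\qquad
\zeta_l=\frac{u^ls^{l+1}}{(l+1)!},
\end{gathered}
\end{equation}
with $0^0=1$. In both cases we put
\[
\xi_{0,l}=\frac{\gl^{l+1}}{(l+1)!},\qquad
\xi(t)=\sum_{i,l}t_{i,l}\,\xi_{i,l}+\sum_{l\geq1}x_l\,\zeta_l .
\]
For $k<\infty$ the formula for $\xi_{0,l}$ agrees with \eqref{finite}.

The vertex operators should be $e^{\pm\xi/\ep}e^{\mp\ep\nabla(z)}$. For $k=\infty$, however, the powers of $\nabla(z)$ lead to divergent sums. We define them by point splitting, as in the theory of vertex algebras \cite{K}. Put $\Delta=\prod_{i<j}(z_j-z_i)$.

\begin{definition}
The series $\T$ is {\em local} at a point of infinite order if the following holds for each monomial in $Q,t,u^{-1}$. For every $n$, its coefficient in $\nabla(z_1)\cdots\nabla(z_n)\T$ is the sum of a Laurent polynomial in $z_1,\ldots,z_n$ and a series annihilated by a power of $\Delta$. Moreover, the Laurent polynomial vanishes for large $n$.
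\end{definition}

The Laurent polynomials are unique. We define $\nabla(z)^n\T$ by evaluating them at $z_1=\ldots=z_n=z$. For example, the term $\ep^{-2}x\sum_{i>0}t_{i,0}t_{-i,0}$ of $\log\D_\X$ produces the sum $\sum_{i\neq0}(z_1/z_2)^i$. This sum receives the value $-1$, which is the constant term of the number $k-1$ of twisted sectors.

If the order is finite, or if $\T$ is local, we can now expand
\[
\T^\pm(z):=e^{\pm\ep\nabla(z)}\T=\sum_j\T^\pm_j(x,t)z^j .
\]
For two copies $t',t''$ of the variables and $n\geq0$, we define an element of $\E$ that is quadratic in $\T$:
\begin{equation}\label{X}
X_n=\Big(\sum_j\T_j^-(x,t')\Lambda^j\Big)\,\gl^n\,e^{\xi(t'-t'')/\ep}\,
\Big(\sum_j\Lambda^j\,\T_j^+(x+\ep,t'')\Big).
\end{equation}

Objects attached to the second point of $\CC_{k,m}$ carry a bar. They are obtained by replacing $k,\Lambda,s,u,t_{i,l}$ with $m,\bar\Lambda,-s,\bar u,\bar t_{i,l}$, where $\bar\Lambda x=(x-\ep)\bar\Lambda$ and $\bar t_{0,l}=t_{0,l}$. There are two exceptions:
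\begin{gather*}
\bar\xi(t)=-\sum_{i\neq0,\,l}\bar t_{i,l}\,\bar\xi_{i,l}-\sum_{l\geq1}x_l\,\bar\zeta_l,\\
\bar X_n=\Big(\sum_j\bar\T_j^+(x+\ep,t')\bar\Lambda^j\Big)\,\bar\gl^n\,e^{\bar\xi(t'-t'')/\ep}\,
\Big(\sum_j\bar\Lambda^j\,\bar\T_j^-(x,t'')\Big).
\end{gather*}
Write the coefficient of $u^0$ in $X_n$ as $\sum_j\Lambda^jX_{n,j}$, with $X_{n,j}\in\A$. For $k<\infty$ this coefficient is $X_n$ itself. Define $\bar X_{n,j}$ in the same way.

\begin{definition}
We say that $\T$ satisfies the HQE of $\CC_{k,m}$ if it is local at the points of infinite order and, for all $n\geq0$,
\begin{gather}
X_n\mbox{ and }\bar X_n\mbox{ contain no negative powers of }u\mbox{ and }\bar u,\label{H1}\\
X_{n,j}=Q^{-j}\,\bar X_{n,-j}\quad\mbox{for all }j\in\Z.\label{H2}
\end{gather}
\end{definition}

For finite $k$ and $m$, condition \eqref{H1} is empty and \eqref{H2} is the system of \cite{MT}. Our main result is the following.

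\begin{theorem}\label{t1}
For all $1\leq k,m\leq\infty$, the total descendent potential $\D_{k,m}$ satisfies the HQE \eqref{H1}, \eqref{H2}.
\end{theorem}

The equations contain all the information about the invariants.

\begin{theorem}\label{t2}
Let $1\leq k,m\leq\infty$. If $\T$ satisfies the HQE of $\CC_{k,m}$ and the string equation, then $\T/\D_{k,m}$ is independent of $x$ and $t$.
\end{theorem}

Condition \eqref{H1} involves one point at a time, and it needs no assumption on the target.

\begin{theorem}\label{t3}
Let $\X$ be any target. At each point of infinite order, $\D_\X$ is local and the operators $X_n$ contain no negative powers of $u$.
\end{theorem}

A target with a point of infinite order and $\chi\geq0$ is either $\CC_{\infty,m}$ or the line $\proj^1_{\infty,2,2}$. For the latter, let $v_l$ and $w_l$ be the variables of the two twisted sectors of order $2$. Let $\mu$ be a scalar variable and $(a)_l=a(a+1)\cdots(a+l-1)$. Put
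\[
\nabla_\pm=\sum_{l\geq0}\frac{(1/2)_l}{\mu^{l+1/2}}\Big(\frac{\pa}{\pa v_l}\pm\frac{\pa}{\pa w_l}\Big),\qquad
\theta_\pm(t)=\sum_{l\geq0}\frac{\mu^{l+1/2}(v_l\pm w_l)}{2\,(1/2)_{l+1}}+\sum_{l\geq1}x_l\frac{\mu^l}{l!}s .
\]
Denote by $Z^\pm_{n,r}$ the coefficient of $\mu^{-n}$ in
\[
(e^{-\ep\nabla_\pm}\T)(x+r\ep,t')\ e^{\theta_\pm(t'-t'')/\ep}\ (e^{\ep\nabla_\pm}\T)(x,t''),
\]
and by $\#$ the anti-involution of $\A$ that fixes $x,\ep$ and sends $s$ to $-s$.

\begin{theorem}\label{t4}
For all $n\geq0$ and $r\in\Z$, the potential of $\proj^1_{\infty,2,2}$ satisfies
\begin{equation}\label{HD}
Q^{1-r}X_{n,1-r}(x;t',t'')+Q^{1+r}X_{n,1+r}(x+r\ep;t'',t')^\#
=\tfrac12\big(Z^+_{n,r}-(-1)^rZ^-_{n,r}\big).
\end{equation}
\end{theorem}

Thus every target with a relative point and $\chi\geq0$ is covered. For $\chi<0$ we prove only Theorem \ref{t3} and have no analogue of \eqref{H2}. Uniqueness is proved only for $\CC_{k,m}$.

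The theorems of \cite{MT} and \cite{CM} for finite orders are inputs to our proof. One cannot just take their constant terms in $k$, for two reasons. The vertex operators shift the variables of all twisted sectors, and most of these have no relative counterpart. Also, the operators $\gl$ and $\zeta_l$ have poles at $k=0$ in the relevant scaling. We remove the poles in Section \ref{sec:large} and handle the twisted sectors in Section \ref{sec:vertex}.

\section{Hirota quadratic equations and dressing operators}\label{sec:dress}

\subsection{The case of finite orders}\label{sec:finite}

The HQE remain valid if we replace $\gl^n$ and $\bar\gl^n$ by $f(\gl)$ and $f(\bar\gl)$, where $f$ is a series in $t',t''$ with polynomial coefficients. Hence we may delete the terms $t_{0,l}\xi_{0,l}$ from $\xi$ and add the terms $-t_{0,l}\bar\xi_{0,l}$ to $\bar\xi$. For finite $k,m$, this change and the substitution $\ep\mapsto-\ep$ turn \eqref{H2} into the identity of difference operators in \cite{CL}, Section 2.2. It is shown there to be equivalent to the descendent HQE of \cite{MT}. The potential is even in $\ep$, so we may quote the following.

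\begin{theorem}[\cite{MT}, with \cite{Te} and \cite{CL}]\label{tMT}
If $k,m<\infty$, then $\D_{k,m}$ satisfies \eqref{H2}.
\end{theorem}

The same change shows that, for series that are even in $\ep$, the HQE are symmetric in the two points. They are exchanged by the involution
\begin{equation}\label{sigma}
\ep\mapsto-\ep,\qquad x\mapsto x+\ep,\qquad s\mapsto-s,\qquad
\Lambda\leftrightarrow\bar\Lambda,\qquad u\leftrightarrow\bar u .
\end{equation}
Note that it fixes $y:=x+\ep/2$.

\subsection{Sato equations}

In the rest of this section $1\leq k,m\leq\infty$, and $\T$ is a solution of the HQE. We adapt the standard dressing argument \cite{UT,CL}.

For $X\in\E$, let $X_+$ be the sum of the terms with $u^0\Lambda^j$, $j\geq0$. Let $X_-$ be the sum of the terms with $u^0\Lambda^j$, $j<0$, and of all terms with negative powers of $u$. Define $\bar X_\pm$ for $\bar X\in\bar\E$ in the same way, except that the term with $\bar u^0\bar\Lambda^0$ goes to $\bar X_-$. The relation $\Lambda\bar\Lambda=Q$ allows us to regard $X_+$ and $\bar X_+$ as elements of either algebra. Put
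\[
\Pi(X,\bar X)=(X_--\bar X_+,\ \bar X_--X_+).
\]
We call a pair {\em regular} if it lies in the kernel of $\Pi$, and {\em negative} if $X=X_-$ and $\bar X=\bar X_-$. The HQE say that the pairs $(X_n,\bar X_n)$ are regular.

Negative pairs are closed under multiplication, and $\Pi$ is the identity on them. Regular pairs form an algebra. Indeed, they are polynomial in $u$ and $\bar u$, and their two free terms come from one element of the algebra generated by $\A,\Lambda,\bar\Lambda$ with $\Lambda\bar\Lambda=Q$.

Introduce the dressing operators
\[
\bP=(P,\bar P)=\frac1{\T(x)}\Big(\sum_j\T_j^-(x)\Lambda^j,\ \sum_j\bar\T_j^+(x+\ep)\bar\Lambda^j\Big).
\]
The symbol of $P$ is $P(x,z)=\T^-(z)/\T$. For each variable $t_\alpha$ among the $t$, put $\Xi_\alpha=(\pa\xi/\pa t_\alpha,\pa\bar\xi/\pa t_\alpha)$.

\begin{lemma}\label{sato}
The pair $\bP$ is invertible, $\bP-1$ is negative, and the coefficient of $\bar u^0\bar\Lambda^0$ in $\bar P$ is $\T(x+\ep)/\T(x)$. The pair $(P\gl P^{-1},\bar P\bar\gl\bar P^{-1})$ is regular, and
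\begin{equation}\label{eq:sato}
\ep\,\frac{\pa\bP}{\pa t_\alpha}=-\Pi\big(\bP\,\Xi_\alpha\,\bP^{-1}\big)\,\bP .
\end{equation}
\end{lemma}

\begin{proof}
At a point of infinite order, the coefficient of $u^0$ in $\nabla(z_1)\cdots\nabla(z_n)\T$ contains only negative powers of each $z_j$. No non-zero Laurent series in the $z_j^{-1}$ is annihilated by a power of $\Delta$. So this coefficient equals its Laurent polynomial part. It follows that $\bP-1$ is negative and that $\bar P$ has the stated coefficient. At a point of finite order this is clear.

Let $\bP^*$ be the pair formed by the last factors of $X_n$ and $\bar X_n$, multiplied on the right by $\T(x+\ep)^{-1}$. Then $\bP^*-1$ is negative as well. By the HQE, the pair
\begin{equation}\label{bilinear}
\bP(t')\,\big(\gl^ne^{\xi(t'-t'')/\ep},\ \bar\gl^ne^{\bar\xi(t'-t'')/\ep}\big)\,\bP^*(t'')
\end{equation}
is regular. Thus $\bP\bP^*-1$ is both regular and negative, so it vanishes. The algebras $\E$ and $\bar\E$ have no zero divisors, hence $\bP^*=\bP^{-1}$. The case $n=1$, $t'=t''$ gives the regularity statement. Finally, take $n=0$, differentiate in $t'_\alpha$ and set $t'=t''$. We find that $\ep(\pa\bP/\pa t_\alpha)\bP^{-1}+\bP\,\Xi_\alpha\bP^{-1}$ is regular. The first summand is negative, so applying $\Pi$ gives \eqref{eq:sato}.
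\end{proof}

\subsection{Initial conditions}

\begin{lemma}\label{initial}
Assume that $\T$ also satisfies the string equation, and set $t=0$.

a) With the convention $\Lambda^\infty=\bar\Lambda^\infty=0$,
\[
P\gl P^{-1}=\gl+y+\bar\Lambda^m,\qquad \bar P\bar\gl\bar P^{-1}=\bar\gl+y+\Lambda^k .
\]

b) If $k,m<\infty$, then $P=\exp(-\bar\Lambda^m/m\ep)\,G_k$, where $G_k$ has the symbol
\[
G_k(x,z)=\exp\Big(-\sum_{n\geq1}\frac{(k\ep)^nB_{n+1}(y/k\ep)}{n(n+1)\,z^{kn}}\Big)
\]
and $B_n$ are the Bernoulli polynomials. The formula for $\bar P$ is obtained by exchanging $k$ and $m$ and applying \eqref{sigma}.
\end{lemma}

\begin{proof}
a) By \eqref{string}, $\T|_{t=0}$ does not depend on $x$. Let $k<\infty$. Then $[\nabla,\delta]=-(kz^k)^{-1}z\pa_z\nabla$, and $e^{-\ep\nabla}$ shifts $\bt(0)$ to $x\one-\ep\sum_{i=1}^{k-1}z^{-i}\phi_i-\ep z^{-k}p/k$. Applying $e^{-\ep\nabla}$ to \eqref{string} we get
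\begin{equation}\label{sym:string}
\Big(kz^k\pa_x+z\pa_z+\frac y\ep-\frac k2\Big)P(x,z)=0 .
\end{equation}
Write $P(x,z)=1+\sum p_jz^{-j}$. Then $\pa_xp_j=0$ for $j<k$, and $\pa_xp_k=1/2-y/k\ep$. Modulo negative powers of $\Lambda$ we obtain $[P,\gl]\equiv p_k(x)-p_k(x+k\ep)=y$.

Let $k=\infty$. Then $[\nabla,\delta]=-u^{-1}z\pa_z\nabla$. For $q=(\bt(0),\bt(0))/2$ we have $\nabla(z)q=x/u$ at $t=0$, and the Laurent polynomial part of $\nabla(z_1)\nabla(z_2)q$ is $-1/u$. Apply $\nabla(z_1)\cdots\nabla(z_n)$ to \eqref{string} and pass to the Laurent polynomial parts. This operation commutes with $\sum z_j\pa_{z_j}$. Restricting to the diagonal and summing with the weights $(-\ep)^n/n!$, we get
\[
\Big(u\pa_x+z\pa_z+\frac y\ep\Big)P(x,z)=0,\qquad\mbox{that is,}\qquad [P,\gl]=P\,y .
\]

In both cases $Y=P\gl P^{-1}-\gl-y$ satisfies $Y=Y_-$. The same computation applies at the second point. A regular pair is determined by $X-X_-$ and $\bar X-\bar X_-$, and the pair in the statement is regular. This proves a).

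b) The identity $B_{n+1}(a+1)-B_{n+1}(a)=(n+1)a^n$ gives $G_k(x+k\ep,z)=(1-yz^{-k})G_k(x,z)$. In other words, $G_k\gl G_k^{-1}=\gl+y$. The identity $B_{n+1}'=(n+1)B_n$ shows that $G_k(x,z)$ solves \eqref{sym:string}. Left multiplication by powers of $\Lambda$ preserves \eqref{sym:string}, and conjugation by $\exp(-\bar\Lambda^m/m\ep)$ sends $y$ to $y+\bar\Lambda^m$.

So the operator $\exp(-\bar\Lambda^m/m\ep)G_k$ equals $Pc$, where $c=1+O(\Lambda^{-1})$ commutes with $\gl$. The coefficients of $c$ are periodic polynomials in $x$, hence constants. Both $P$ and $Pc$ solve \eqref{sym:string}, so $z\pa_zc=0$ and $c=1$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

We show that two solutions $\T,\T'$ of the HQE and the string equation are proportional. Theorem \ref{t2} then follows from Theorem \ref{t1}.

Let $\mathbf c$ be the value of $\bP^{-1}\bP'$ at $t=0$. By Lemma \ref{initial}~a), it commutes with $(\gl,\bar\gl)$. Its coefficients are therefore independent of $x$, and it commutes with every $\Xi_\alpha$. So $\bP\mathbf c$ and $\bP'$ solve \eqref{eq:sato} and agree at $t=0$. By induction on the degree in $t$, they are equal.

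The coefficient of $\bar u^0\bar\Lambda^0$ in the second component of $\mathbf c$ is $1$, because $\T$ and $\T'$ are independent of $x$ at $t=0$. Hence $\T(x+\ep)/\T(x)=\T'(x+\ep)/\T'(x)$. Thus $F=\log(\T'/\T)$ does not depend on $x$, and \eqref{string} gives $\delta F=0$.

The derivation $\delta$ preserves the number of insertions of each class and raises the total power of $\psi$ by one. So we may assume that $F$ is a polynomial in $t$. Suppose it is not constant, and choose a variable that occurs in it with the largest $l$, say $t_{i,l}$. The coefficient of $t_{i,l+1}$ in $\delta F$ is then $\pa F/\pa t_{i,l}\neq0$, a contradiction.\qed

\subsection{Lax equations}

This subsection is not used in the proofs. Let $k=\infty$. Denote by $P_0$ and $\bar P_0$ the coefficients of $u^0$ and $\bar u^0$ in $P$ and $\bar P$. Put
\[
L=P_0\Lambda P_0^{-1},\qquad \log L=P_0sP_0^{-1},\qquad \bar L=\bar P_0\bar\Lambda\bar P_0^{-1}.
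\]
By Lemma \ref{sato}, $P\gl P^{-1}=u\log L+B$, where $B$ is a difference operator independent of $u$. If $m<\infty$, then $B=\bar L^m$. Thus the leading term $\Lambda^k$ of the bigraded Toda operator is replaced by a logarithm.

\begin{corollary}\label{lax}
Let $H_{i,l}$ be the coefficient of $w^{l+e_i}$ in $\exp(i\log L+wB)$, divided by $i$ if $i>0$. Then
\[
\ep\frac{\pa L}{\pa t_{i,l}}=-[(H_{i,l})_-,L],\qquad
\ep\frac{\pa B}{\pa t_{i,l}}=[(H_{i,l})_+,B],\qquad
\ep\frac{\pa\bar L}{\pa t_{i,l}}=[(H_{i,l})_+,\bar L],
\]
and the coefficient of $\Lambda^0$ in $H_{i,l}$ is $\ep\,\pa_{t_{i,l}}\log\big(\T(x+\ep)/\T(x)\big)$.
\end{corollary}

\begin{proof}
The exponential is defined through the faithful action of $\A[\Lambda^{\pm1}]$ on polynomials in $x$, in which $\Lambda=e^s$. We have $P\Lambda^iP^{-1}=\exp(i\log L+iB/u)$. By \eqref{infinite}, $H_{i,l}$ is the coefficient of $u^0$ in $P\xi_{i,l}P^{-1}$ for $i\neq0$. For $i=0$ both equal $B^{l+1}/(l+1)!$. Now \eqref{eq:sato} gives $\ep\,\pa_{t_{i,l}}P_0=-(H_{i,l})_-P_0$ and $\ep\,\pa_{t_{i,l}}\bar P=(H_{i,l})_+\bar P$. It remains to note that $B$ is also the coefficient of $\bar u^0$ in $\bar P\bar\gl\bar P^{-1}$.
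\end{proof}

Dispersionless flows of a similar shape appear in \cite{CaM}.

\begin{remark}
Here is a check. For the tube, with all $t$ equal to $0$ except one $t_{i,0}$, $i>0$, we have $\log L=s$ and $B=y+t_{i,0}\Lambda^i$. The coefficient of $t_{i,0}$ in $\exp(-is+wB)$ is $we^{wy}S(iw\ep)$, where $S(w)=\sinh(w/2)/(w/2)$. Corollary \ref{lax} and the string equation give
\[
1+\sum_{g\geq1}w^{2g}\big\langle[i],[-i]\psi^{2g-1}\big\rangle_{g,2,0}=\frac{S(iw)}{S(w)}.
\]
These invariants are integrals over double ramification cycles (see \cite{R}, (3.2)), and the answer agrees with \cite{BSSZ}.
\end{remark}

\section{$\proj^1$-orbifolds of large order}\label{sec:large}

In Sections \ref{sec:large}--\ref{sec:limit}, $k$ runs through the large primes. The order $m$ is either a {\em fixed} positive integer, or it is {\em moving}, which means that it runs through the large primes different from $k$. Put $\D=\D_{k,m}$, and let $\D^\circ$ be $\D_{\infty,m}$ or $\D_{\infty,\infty}$ respectively. By Theorem \ref{tMT}, Lemmas \ref{sato} and \ref{initial} apply to $\D$.

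A given monomial in the variables of $\D^\circ$ makes sense for $\D$ once the orders are large. All statements below concern the coefficient of one such monomial in $Q$ and $t$. How large the orders must be depends on the monomial.

\subsection{Stable families}

Let $\sO$ be the ring of fractions $f(k,m)/g(k)h(m)$, where $f,g,h$ are polynomials and $g(0)h(0)\neq0$. If $m$ is fixed, we omit the dependence on $m$. An element of $\sO$ is determined by its values at large orders. The superscript $\circ$ denotes its value at the origin. By the definition of the invariants, the coefficients of $\D$ lie in $\sO[x,\ep^{\pm1}]$, and their values at the origin are the coefficients of $\D^\circ$.

\begin{definition}
Put $U=k\Lambda^k$. A family $X\in\A((\Lambda^{-1}))$, indexed by the orders, is {\em stable} if there are {\em blocks} $X^{(l)}\in\sO\otimes\A[\Lambda^{\pm1}]$, $l\in\Z$, zero for $l\gg0$, with the following property. For each $N$ and all sufficiently large orders,
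\[
X=\sum_{l\geq-N}X^{(l)}U^l+O(\Lambda^{-kN-k/2}).
\]
The {\em limit} of $X$ is $X^\circ=\sum_l(X^{(l)})^\circ u^l$.
\end{definition}

The blocks are unique, since for large $k$ they occupy disjoint ranges of powers of $\Lambda$. Stable families form an algebra: if two of them have no blocks above $l_0\geq0$, their expansions for $N+l_0+1$ give the expansion of the product for $N$. The limit is a homomorphism, because $Ux=(x+k\ep)U$.

The same definition applies to symbols, with $z$ in place of $\Lambda$. Products, $\pa_z$ and the shifts $x\mapsto x+i\ep$ preserve stable symbols and commute with the limit. For $\pa_z$ this holds because $z\pa_z(kz^k)^l=kl(kz^k)^l$ has limit $0$.

If $m$ is moving, stability in $\bar\E$ is defined in the same way. If $m$ is fixed, a family in $\bar\E$ is called stable if, for large $k$, it is given by an element of $\sO\otimes\bar\E$.

By \eqref{finite}, the operators $\xi_{i,l}$ with $i\neq0$ are stable, and their limits are given by \eqref{infinite}.

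\subsection{The logarithmic terms}

The operators $\gl=U/k$, $\xi_{0,l}$ and $\zeta_l$ become stable only after multiplication by a power of $k$. A family $X$ of this kind has blocks in $\sO[k^{-1}]\otimes\A[\Lambda^{\pm1}]$. Expand them at the origin and put
\[
\rho(X)=\sum_lX^{(l)}e^{lks}u^l\ \in\ \A[\Lambda^{\pm1}][[k,m]][k^{-1}]((u^{-1})).
\]
The map $\rho$ is a homomorphism, since $e^{ks}x=(x+k\ep)e^{ks}$. The block $X^{(l)}$ has coefficients in $\sO$ if and only if the coefficient of $u^l$ in $\rho(X)$ has no pole at $k=0$. In that case the two have the same value at the origin.

Put
\[
\nu=\rho(\gl)=ue^{ks}/k,\qquad \tilde\gl=\nu-u/k .
\]
Then $\tilde\gl$ has no pole, and its value at $k=0$ is $us$.

\begin{lemma}\label{renorm}
There is a decomposition $\rho(\xi)=\tilde\xi+u\,\eta(u,\nu)$, linear in $t$, such that the coefficients of $\eta$ lie in $\C[k^{-1},u,\nu]$ and $\tilde\xi$ has no pole at $k=0$. The value of $\tilde\xi$ at $k=0$ is the operator $\xi$ of a point of infinite order.
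\end{lemma}

\begin{proof}
For $\xi_{i,l}$ with $i\neq0$ there is nothing to subtract. We replace $\rho(\xi_{0,l})=\nu^{l+1}/(l+1)!$ by $\tilde\gl^{l+1}/(l+1)!$. Regard $f_l=\rho(\zeta_l)=\nu^l(s-C_l/k)/l!$ as a function of $s$. Then $f_0=s$ and $df_l=f_{l-1}d\nu$, where $d\nu=ue^{ks}ds$. Put $\tilde f_0=s$ and $\tilde f_l=\int_0^s\tilde f_{l-1}d\nu$. The series $\tilde f_l$ has no pole, and at $k=0$ it equals $u^ls^{l+1}/(l+1)!$. By Taylor's formula in $\nu$,
\[
f_l-\tilde f_l=-\sum_{j=1}^l\frac{C_j\,u^j}{j!\,k^{j+1}}\cdot\frac{\tilde\gl^{l-j}}{(l-j)!},
\]
which has the required form.
\end{proof}

We will discard the term $u\eta$ by means of the following observation. If $(X,\bar X)$ is regular, then $X_-=\bar X_+$. Hence the coefficient of $Q^d$ in $X$ contains no power of $\Lambda$ below $\Lambda^{-d}$, whatever the orders are. In particular,
\begin{equation}\label{noneg}
\mbox{if $(X,\bar X)$ is regular and $\rho(X)$ is defined, then $\rho(X)$ is polynomial in $u$.}
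\end{equation}

\subsection{Stability of the dressing operators}

\begin{proposition}\label{stable}
The dressing operators $P$ and $\bar P$ of $\D$ are stable.
\end{proposition}

\begin{proof}
We use induction on the degree in $t$, starting from Lemma \ref{initial}~b). The coefficient of $(kz^k)^{-n}$ in $\log G_k(x,z)$ is a constant multiple of $k^{2n}\ep^nB_{n+1}(y/k\ep)$. This is a polynomial in $k$, because $2n\geq n+1$. So $G_k$ is stable, and so is $G_k^{-1}$, by the geometric series. The factor $\exp(-\bar\Lambda^m/m\ep)$ is independent of $k$ and polynomial in $\Lambda^{-1}$ in each degree in $Q$. If $m$ is moving it plays no role, since it is $1$ modulo $Q^m$. Likewise the factor $\exp(\Lambda^k/k\ep)$ of $\bar P$ is $1$ modulo $Q^k$. Thus $\bP$ and $\bP^{-1}$ are stable at $t=0$.

Assume that $\bP$ is stable up to degree $r$ in $t$, and work modulo higher degrees. Then $\bP^{-1}$ is stable too. Put $(X,\bar X)=\bP\,\Xi_\alpha\bP^{-1}$. Lemma \ref{renorm} gives
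\[
\rho(X)=\rho(P)\,\frac{\pa\tilde\xi}{\pa t_\alpha}\,\rho(P^{-1})
+u\,\frac{\pa\eta}{\pa t_\alpha}\big(u,\rho(P\gl P^{-1})\big).
\]
The first term has no pole at $k=0$. By Lemma \ref{sato} and \eqref{noneg}, the second contains only positive powers of $u$. So the blocks $X^{(l)}$ with $l\leq0$ have coefficients in $\sO$.

It follows that $X_-$ is stable. The image of $X_+$ in $\bar\E$ is stable as well. Indeed, $\Lambda^j=Q^j\bar\Lambda^{-j}$, so for large $k$ the blocks with $l>0$ do not contribute to a given power of $Q$. If $m$ is moving, the same argument applies to $\bar X_-$ and to the image of $\bar X_+$ in $\E$. If $m$ is fixed, these two are stable because $\bar X$ is. Thus $\Pi(X,\bar X)$ is stable, and \eqref{eq:sato} shows that $\bP$ is stable up to degree $r+1$.
\end{proof}

\section{Vertex operators and locality}\label{sec:vertex}

We know now that $P^\circ$ exists. In this section we express it in terms of $\D^\circ$ alone.

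\subsection{A determinant formula}

The next identity is classical for the Toda hierarchy. We include the short proof.

\begin{lemma}\label{det}
Put $a_{ij}=z_j^i\,P(x+i\ep,z_j)$ for $0\leq i<n$ and $1\leq j\leq n$. Then
\[
\Delta\cdot\frac{e^{-\ep\nabla(z_1)-\ldots-\ep\nabla(z_n)}\D}{\D}=\det(a_{ij}).
\]
\end{lemma}

\begin{proof}
Let $t'$ be the translate of $t$ by $e^{-\ep\nabla(z_1)}$. The ratio $c_{i,l+1}/c_{i,l}=i+(l+e_i)k$ takes each positive integer value once. Hence $e^{\xi(t'-t)/\ep}=1-\Lambda/z_1$, while $\bar\xi(t'-t)=0$. The regularity of \eqref{bilinear} gives
\[
P(t')(1-\Lambda/z_1)P(t)^{-1}=\bar P(t')\bar P(t)^{-1}.
\]
The highest term in $\Lambda$ on the left is $-\Lambda/z_1$. The lowest term on the right is $P(x+\ep,z_1)/P(x,z_1)$. So both sides equal the sum of these two terms. Multiplying on the right by $P(t)$ and taking symbols, we get
\[
(z_j-z_1)\,a_{ij}(t')=a_{i+1,j}-\frac{a_{i+1,1}}{a_{i,1}}\,a_{ij}.
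\]
These are the row operations that clear the first column of $(a_{ij})$ below $a_{01}=\D(t')/\D(t)$. The lemma follows by induction on $n$.
\end{proof}

For $\ba=(a_1,\ldots,a_n)\in\Z^n$ put
\[
M_\ba=\D^{-1}\exp\Big(-\ep\sum_ja_j\nabla(z_j)\Big)\D .
\]
If all $a_j\geq0$, we let the variables in Lemma \ref{det} collide in groups of sizes $a_j$. This gives
\begin{equation}\label{confluent}
\prod_{j<j'}(z_{j'}-z_j)^{a_ja_{j'}}\ M_\ba=
\det\Big(\frac1{c!}\,\pa_{z_j}^c\big(z_j^iP(x+i\ep,z_j)\big)\Big).
\end{equation}
The rows are indexed by $0\leq i<a_1+\ldots+a_n$ and the columns by the pairs $(j,c)$ with $0\leq c<a_j$.

\begin{lemma}\label{bound}
Fix a monomial $\fm$ in $Q,t$ and an integer $l\geq0$. There is a number $b$, independent of $n$ and of the orders, with the following property. Modulo terms of total degree less than $-k(l+1)$ in $z_1,\ldots,z_n$, the coefficient of $\fm$ in $M_\ba$ is a polynomial in $\ba$ of degree at most $b$.
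\end{lemma}

\begin{proof}
The part of $M_\ba$ of degree $r$ in $\ba$ is a sum of products of connected invariants. There are $r$ insertions that come from $\nabla$, and each factor has at least one. The coefficient of $z^{-j}$ in $\nabla(z)$ inserts a class of complex degree $j/k$, counting the age and the power of $\psi$. The dimension constraint for one factor reads
\[
\sum_{\rm insertions}(\deg-1)=2g-2+d\Big(\frac1k+\frac1m\Big)\geq-2 .
\]
Suppose that the factor has $r'$ insertions from $\nabla$, of total degree $-j'\geq-k(l+1)$ in the $z$'s. Then $r'\leq l+3+c$, where $c$ is the total power of $\psi$ in $\fm$.

At most $\deg\fm$ factors carry a part of $\fm$. Any other factor has $d=0$, and its remaining insertions are units. The constraint then forces $j'$ to be a positive multiple of $k$. So there are at most $l+1$ such factors, and we can take $b=(l+3+c)(\deg\fm+l+1)$.
\end{proof}

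\subsection{Point splitting}

\begin{proposition}\label{local}
The series $\D^\circ$ is local at the first point. The symbols $\D^\pm(z)$ are stable, and their limits are $(\D^\circ)^\pm(z)$.
\end{proposition}

\begin{proof}
For $\ba\in\Z_{\geq0}^n$, define $M^\circ_\ba$ by formula \eqref{confluent}, with $P^\circ$ in place of $P$ and the same $u$ in all columns. The coefficient of each monomial in $Q,t,u^{-1}$ in $M^\circ_\ba$ is a Laurent polynomial in the $z_j$. For $\ba=(1,\ldots,1)$ this holds because an alternating Laurent polynomial is divisible by $\Delta$. The other cases are obtained from this one by letting variables collide. This description also gives
\begin{equation}\label{diagonal}
M^\circ_\ba(z,\ldots,z)=M^\circ_{a_1+\ldots+a_n}(z).
\end{equation}

We need limits in several variables. Let $G$ be a family of series in $z_1,\ldots,z_n$. Assume that, for all fixed $i_j\in\Z$ and $l_j\geq0$, the coefficient of $\prod z_j^{i_j}(kz_j^k)^{-l_j}$ in $G$ is given at large orders by an element $G_{i,l}$ of $\sO[x,\ep^{\pm1}]$. We then put
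\[
\lim G=\sum_{i,l}G_{i,l}^\circ\ z_1^{i_1}\cdots z_n^{i_n}\,u^{-l_1-\ldots-l_n}.
\]
This operation is linear over $\C[z_1^{\pm1},\ldots,z_n^{\pm1}]$. Since $c_{i,l}^\circ=i^l$, the definition of $\D^\circ$ gives
\begin{equation}\label{lim1}
\lim\frac{\nabla(z_1)\cdots\nabla(z_n)\D}{\D}=\frac{\nabla(z_1)\cdots\nabla(z_n)\D^\circ}{\D^\circ},
\end{equation}
where $\nabla$ is taken from \eqref{finite} on the left and from \eqref{infinite} on the right. By Proposition \ref{stable}, the determinant in \eqref{confluent} is a sum of products $\prod_jf_j(z_j)$ of stable symbols. Therefore
\begin{equation}\label{lim2}
\lim(\Delta^NM_\ba)=\Delta^NM^\circ_\ba\qquad\mbox{if $N\geq a_ja_{j'}$ for all $j<j'$.}
\end{equation}

Fix $\fm$ and $l$, and let $b$ be as in Lemma \ref{bound}. Consider the coefficient of $\fm$ in $M_\ba$, modulo the terms discarded in that lemma. It has two properties:
\begin{itemize}
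\item[(i)] its finite differences in $\ba$ of order $b+1$ vanish;
\item[(ii)] its coefficient of $a_1\cdots a_n$ is the coefficient of $\fm$ in $(-\ep)^n\nabla(z_1)\cdots\nabla(z_n)\D/\D$.
\end{itemize}
Each finite difference in (i) is a linear combination of finitely many $M_\ba$, with coefficients independent of the orders. By Lagrange interpolation, so is the coefficient in (ii). We only need $\ba\in\Z^n_{\geq0}$ here.

Multiply each of these relations by a power of $\Delta$ and apply \eqref{lim1} and \eqref{lim2}. The discarded terms now have degree less than $-k(l+1)$ plus a constant, so they do not affect the coefficient of $u^{-l}$. In (i) we can cancel $\Delta$ again, as all terms are Laurent polynomials. Hence the coefficient of $\fm u^{-l}$ in $M^\circ_\ba$ is a polynomial in $\ba$ of degree at most $b$. Its coefficient of $a_1\cdots a_n$ is a Laurent polynomial in the $z_j$, which vanishes for $n>b$. By (ii), this Laurent polynomial differs from the coefficient of $\fm u^{-l}$ in
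\[
(-\ep)^n\,\nabla(z_1)\cdots\nabla(z_n)\D^\circ/\D^\circ
\]
by a series annihilated by a power of $\Delta$. Multiplying by $\D^\circ$, we conclude that $\D^\circ$ is local.

Restrict to the diagonal and use \eqref{diagonal}. We get $(-\ep)^n\nabla(z)^n\D^\circ=\D^\circ\,\pa_a^nM_a^\circ|_{a=0}$. By Taylor's formula,
\[
e^{-a\ep\nabla(z)}\D^\circ=\D^\circ M^\circ_a ,
\]
where $M_a^\circ$ is extended to all $a$ as a polynomial. For $a\geq0$, formula \eqref{confluent} with $n=1$ shows that $M_a$ is stable with limit $M_a^\circ$. By Lemma \ref{bound}, the coefficient of $\fm$ in $M_{-1}$ is, modulo terms of degree less than $-k(l+1)$, a fixed linear combination of those in $M_0,\ldots,M_b$. Since $l$ is arbitrary, $M_{-1}$ is stable with limit $M^\circ_{-1}$. Finally, $\D^\pm(z)=\D M_{\mp1}$.
\end{proof}

\section{From orbifold to relative invariants}\label{sec:limit}

We write $X_n[\T]$ and $X_{n,j}[\T]$ to indicate the series from which these operators are formed.

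\begin{proposition}\label{transfer}
The operator $X_n[\D^\circ]$ contains no negative powers of $u$. For fixed $j$, the coefficients of $X_{n,j}[\D]$ are given at large orders by elements of $\sO\otimes\A$, and
\[
X_{n,j}[\D]^\circ=X_{n,j}[\D^\circ].
\]
\end{proposition}

\begin{proof}
Let $W$ and $W^*$ be the first and the last factor of $X_n[\D]$ in \eqref{X}. By Proposition \ref{local}, they are stable, and their limits are the corresponding factors of $X_n[\D^\circ]$. Consider
\[
\tilde X_n=\rho(W)\ \tilde\gl^n\,e^{\tilde\xi(t'-t'')/\ep}\,\rho(W^*).
\]
By Lemma \ref{renorm}, it has no pole at $k=0$, and its value at the origin is $X_n[\D^\circ]$.

On the other hand, $\nu$ and $\rho(\xi)$ commute, and therefore
\[
\tilde\gl^ne^{\tilde\xi/\ep}
=(\nu-u/k)^ne^{-u\eta/\ep}\,e^{\rho(\xi)/\ep}
=\Big(\nu^n+u\sum_{r\geq0}\beta_r\nu^r\Big)e^{\rho(\xi)/\ep}.
\]
For each monomial in $t',t''$ the sum is finite and $\beta_r\in\C[k^{-1},\ep^{-1},u]$. Thus
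\[
\tilde X_n=\rho(X_n[\D])+u\sum_r\beta_r\,\rho(X_r[\D]).
\]
By Theorem \ref{tMT} and \eqref{noneg}, every $\rho(X_r[\D])$ is polynomial in $u$. So $\tilde X_n$ is polynomial in $u$, and its free term is the block $X_n[\D]^{(0)}$. This block therefore has coefficients in $\sO$. For fixed $j$ and large $k$, it is the only block that contributes to $X_{n,j}[\D]$. Evaluation at the origin gives both statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Theorem \ref{tMT} and the symmetry \eqref{sigma}, it is enough to treat $\D^\circ$. Locality and \eqref{H1} at the first point are given by Propositions \ref{local} and \ref{transfer}.

If $m$ is moving, the same propositions hold at the second point, with the same proofs. They give locality, \eqref{H1}, and $\bar X_{n,j}[\D]^\circ=\bar X_{n,j}[\D^\circ]$. If $m$ is fixed, this last equality is immediate. Indeed, each coefficient of $\bar X_{n,j}[\D]$ is then a polynomial in finitely many invariants, and that polynomial does not depend on $k$.

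It remains to evaluate the identity $X_{n,j}[\D]=Q^{-j}\bar X_{n,-j}[\D]$ at the origin. This gives \eqref{H2} for $\D^\circ$.
\end{proof}

\section{From the tube to other targets}\label{sec:other}

Fix a point of infinite order on a target $\X$. Let $\X_k$ be the same target with order $k$ at this point, so that $\X_\infty=\X$.

\subsection{Proof of Theorem \ref{t3}}

Degenerate $\X_k$ so that the chosen point and all insertions of $p$ move to a rational tail. The degeneration formula \cite{Li,AF} expresses the disconnected invariants as sums, over the ramification profiles $\pi$ at the node, of products of relative invariants of the two components. These relative invariants have positive contact orders, and they agree with the constant terms used in this paper (\cite{TY1}; \cite{TY2}, Theorem 9). We obtain
\begin{equation}\label{degen}
\D_{\X_k}=\sum_\pi V_\pi\,\D_{k|\pi}.
\end{equation}
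Here $\D_{k|\pi}$ is the coefficient of $\prod_j\bar t_{\pi_j,0}$ in $\D_{k,\infty}$, viewed as a series in the $\bar t_{i,l}$, $i\neq0$. It is divisible by $Q^{|\pi|}$, so the sum is finite in each degree. The series $V_\pi$ collects the gluing factor and the invariants of the other component. It depends neither on $k$ nor on the variables $t_{i,l}$, $i\in\Z$, of the chosen point. Taking constant terms extends \eqref{degen} to infinite orders, including $k=\infty$.

The operator $\nabla$ does not act on $V_\pi$. So the locality of $\D_{\infty,\infty}$ implies that of $\D_\X$. Since $\xi$ does not involve the $\bar t_{i,l}$ with $i\neq0$, we also have
\begin{equation}\label{Xdegen}
X_n[\D_{\X_k}]=\sum_{\pi',\pi''}V_{\pi'}(x,t')\ X_n^{\pi',\pi''}\ V_{\pi''}(x+\ep,t''),
\end{equation}
where $X_n^{\pi',\pi''}$ is the coefficient of $\prod\bar t'_{\pi'_j,0}\prod\bar t''_{\pi''_j,0}$ in $X_n[\D_{k,\infty}]$. For $k=\infty$ these operators contain no negative powers of $u$, by Theorem \ref{t1}.\qed

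\subsection{Proof of Theorem \ref{t4}}

\begin{lemma}\label{transfer2}
For fixed $n$ and $j$, each coefficient of $X_{n,j}[\D_{\X_k}]$ is given at large primes $k$ by a rational function without a pole at $k=0$. Its value there is the corresponding coefficient of $X_{n,j}[\D_\X]$.
\end{lemma}

\begin{proof}
By \eqref{Xdegen}, it suffices to consider $\X_k=\CC_{k,\infty}$. Apply Proposition \ref{transfer} with moving $m$. A coefficient of $X_{n,j}[\D_{k,m}]$ is given by some $f(k,m)\in\sO\otimes\A$, and $f(0,0)$ is the coefficient for $\D_{\infty,\infty}$. Now fix a large $k$. The coefficient is then a polynomial in finitely many invariants of $\CC_{k,m}$, and that polynomial does not depend on $m$. Hence the coefficient for $\D_{k,\infty}$ is $f(k,0)$.
\end{proof}

Take $\X=\proj^1_{\infty,2,2}$. For finite $k$, the potential of $\X_k=\proj^1_{k,2,2}$ satisfies \eqref{HD}, with $X_n$ formed from \eqref{finite}. This is Theorem 1 of J.~Cheng and T.~Milanov \cite{CM}, in the residue form of their Section 3. To compare the notation: their $\sqrt\hbar$, $m$ and $z_1/C$ are our $\ep$, $r$ and $-z/Q$. Their two terms with a residue in $z_1$ give the left-hand side of \eqref{HD}. Their residues in $z_2$ and $z_3$ give $Z^+_{n,r}$ and $Z^-_{n,r}$.

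Fix $n$, $r$ and a monomial. On the right-hand side of \eqref{HD}, its coefficient is a polynomial in finitely many invariants, and that polynomial does not depend on $k$. So its value at $k=0$ is the same expression for $\X$. By Lemma \ref{transfer2}, the same is true of the left-hand side. Evaluating at $k=0$ proves the theorem.\qed

\end{document}
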